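\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{opr}{Definition}
\newtheorem{zam}{Remark}

\title{Bodies with mirror surface invisible from countably many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study invisibility in geometric optics, where light rays are billiard trajectories in the complement of a body with mirror surface. We show that for any countable set of points and directions in $\R^d$, even an everywhere dense one, there is a body invisible from all of them. A given object can be hidden in this way by flat and non-spherical quadric mirrors. For plane bodies made of such mirrors, countability is also necessary.
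\end{abstract}

\section{Introduction}

The problem of billiard invisibility is to arrange mirrors so that light rays, after several reflections, return to the straight lines along which they came. An observer who receives only such rays sees neither the mirrors nor an object placed among them. This is a counterpart, within geometric optics, of cloaking by metamaterials \cite{PSS}. Its central question is how many observers can be deceived at the same time.

The first example, a body invisible in one direction, is due to Aleksenko and Plakhov \cite{AP}. Plakhov and Roshchina then found bodies invisible in two and three directions \cite{PR11,PR13}, from one point \cite{PR1}, and from two points \cite{PR2}. The last of these has infinitely many connected components. The strongest published result known to us is that of Plakhov \cite{P15}: a plane disc can be hidden, inside any larger concentric disc, from finitely many directions whose mutual angles are commensurable with $\pi$. He conjectured there that every finite set of points and directions is possible, and expected that the discs could be replaced with convex bodies of any dimension.

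The negative results might suggest that finiteness is the natural limit. No body is invisible in all directions \cite{PR11}, and a compact plane body with piecewise smooth boundary has only finitely many directions of invisibility \cite{PRinf}. Plakhov's invisibility conjecture \cite{book,P15}, a relative of Ivrii's conjecture on periodic orbits, says that invisible trajectories always form a set of measure zero. Glutsyuk \cite{G} proved it in the plane for an odd number of reflections from algebraic curves that avoid the two isotropic points at infinity. Invisibility in most directions can be achieved approximately \cite{BK}, but here we deal only with exact invisibility.

In this paper we show that one can go far beyond finite sets. We regard a direction as a point at infinity and call any point of the projective space $\R P^d$, $d\ge2$, a \emph{viewpoint}. The word countable means at most countable. Our main result is Theorem~\ref{t1}.

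\begin{theorem}\label{t1}
For any countable set $\cO$ of viewpoints there is a body in $\R^d$ invisible from all of them.

More precisely, let $K$ be a nonempty compact set with connected complement that contains no point of $\cO$, and let $U\supset K$ be a bounded connected open set. One can add to $K$ countably many disjoint mirrors in $U\setminus K$, each a piece of a hyperplane or of a non-spherical quadric of revolution, so that the union is invisible from every viewpoint of $\cO$.
\end{theorem}

For instance, there is a body invisible from every point with rational coordinates and in every rational direction. When the observers stay outside a convex region, the body can be made of solid pieces and the set of invisibility can be prescribed exactly. This contains the conjecture on finite sets from \cite{P15} and the extensions expected there.

\begin{theorem}\label{t2}
Let $U\subset\R^d$ be a bounded open convex set, $K\subset U$ a compact set, and $\cO$ a countable set of viewpoints outside $U$. There is a body $B$, $K\subset B\subset U$, that is invisible from every viewpoint of $\cO$ and from no other viewpoint outside $U$. Its components are domains bounded by pieces of hyperplanes and non-spherical quadrics, and they accumulate only at $\partial U$.
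\end{theorem}

Call a mirror \emph{non-circular algebraic} if it lies in a set $\{p=0,\ \nabla p\ne0\}$, where $p$ is an irreducible real polynomial whose leading form is not divisible by $x_1^2+\dots+x_d^2$. All the mirrors in our constructions are of this kind.

\begin{theorem}\label{t3}
Let all mirrors of a body $B$ be non-circular algebraic. Then the points and the directions from which $B$ is invisible form sets of measure zero. If $d=2$ and $B$ is not contained in a straight line, these sets are countable.
\end{theorem}

Theorems \ref{t2} and \ref{t3} give a complete answer for plane bodies of this class: the possible sets of invisibility outside $U$ are exactly the countable ones. We do not prove Theorem~\ref{t3} for arbitrary smooth mirrors, nor countability for $d\ge3$.

Several ideas are borrowed. Compressing a flow, leading it around the object, and then hiding the added mirrors in turn is the scheme of \cite{P15}. With infinitely many observers, the mirrors that serve one of them must be almost unnoticeable to the preceding ones. We achieve this by means of Lemma~\ref{l1}, an elementary relative of the digital sundial theorem \cite{F} and of category constructions of Besicovitch sets \cite{Ko}. The proof of Theorem~\ref{t3} uses Glutsyuk's passage to isotropic lines \cite{G}, to which we add the constancy of the time delay.

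Theorems \ref{t1} and \ref{t2} are proved in Section~2, and Theorem~\ref{t3} in Section~3.

\section{Invisibility from countably many points}

We first fix the terminology, which follows \cite{PR2}. Then we build a device that leads a narrow tube of rays around an obstacle, and finally we assemble infinitely many such devices.

\begin{opr}
A \emph{mirror} is a compact connected piece of a smooth hypersurface. A \emph{body} is a nonempty bounded set with countably many connected components, each of which is a mirror or a compact domain with piecewise smooth boundary. The smooth faces of these domains are also called mirrors.
\end{opr}

The \emph{rays} of a finite viewpoint $O$ are the half-lines issuing from $O$. For a viewpoint at infinity we choose one of its two unit vectors $v$, and its rays are the lines with direction $v$. By reversibility the choice does not matter. Rays are measured by the Lebesgue measure on $S^{d-1}$ or on $v^\perp$.

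\begin{opr}
The \emph{trajectory} of a ray, if it exists, is the broken line with finitely many vertices that starts along the ray, meets $B$ only at its vertices, and at each vertex is reflected non-tangentially at an interior point of a mirror. The ray is \emph{invisible} if it has a trajectory whose last, infinite, edge lies on the original line and has the original direction. The body $B$ is \emph{invisible from} a viewpoint $O\notin B$ if almost all rays of $O$ are invisible.
\end{opr}

The trajectories we construct never touch the hidden object $K$, so its shape and optical properties play no role.

We shall use the following topological fact. If finitely many disjoint compact subsets of the sphere $S^d=\R^d\cup\{\infty\}$ have connected complements, then so does their union. This follows from the Mayer--Vietoris sequence, since $H_1(S^d)=0$. The mirrors added below are topological discs, so they have connected complements.

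\subsection{Beams and shadows}

Fix the countable set $\cO$. Let $M$ be a compact set that represents a finite stage of the construction.

\begin{opr}\label{beam}
A \emph{beam} in $M$ is a compact set of invisible rays of a viewpoint $O\in\cO$ with the following properties.
\begin{enumerate}
\item The trajectories are reflected by the same sequence of mirrors and depend continuously on the ray. The last edge of each trajectory is a part of its ray.
\item For each $i$, the $i$th edges lie on lines through one viewpoint, called a \emph{center} of the beam. The map from the ray to this line is the restriction of a local diffeomorphism.
\item The centers of all edges other than the first and the last do not belong to $\cO$.
\end{enumerate}
\end{opr}

The \emph{shadow} of a set from a viewpoint $C$ is the set of lines through $C$ that meet it. Suppose that a compact set $X$ is added to $M$. By property 2, the measure of the rays whose $i$th edge meets $X$ tends to zero with the measure of the shadow of $X$ from the corresponding center. The rays whose trajectories miss $X$ form a relatively open subset of the beam, and we keep a compact part of it of almost the same measure. We describe this by saying that the beam suffers a small \emph{loss}.

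In particular, the loss is small if $X$ lies in a small neighborhood of finitely many points that are not centers. But the mirrors that intercept the rays of a new observer cannot be confined in this way. They will be placed in the set provided by the next lemma.

\begin{lem}\label{l1}
Let $\cC$ be a finite set of viewpoints and $\eta>0$. There is an open set $N\subset\R^d$ whose shadow from each $C\in\cC$ has measure less than $\eta$, and which meets every line not passing through a point of $\cC$ in a dense subset of that line.
\end{lem}

\begin{proof}
For $C\in\cC$ take a countable dense family of hyperplanes through $C$. The lines through $C$ that lie in these hyperplanes form a null set. Enclose it in an open set of lines through $C$ of measure less than $\eta$. Let $N_C$ be the open set of points of $\R^d\setminus\{C\}$ that lie on the lines of this set.

Let a line $\ell$ miss $C$, and let $x\in\ell$. Some hyperplane through $C$ meets $\ell$ only at $x$, and all nearby hyperplanes through $C$ meet $\ell$ near $x$. Hence $N_C\cap\ell$ is open and dense in $\ell$. It remains to put $N=\bigcap_{C\in\cC}N_C$.
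\end{proof}

\subsection{Construction of a bypass}\label{bypass}

Let $\ell$ be a ray of $O$ with unit direction $a$. For $y\in a^\perp$ put
$$
u(y)=\frac{(1-|y|^2)\,a+2y}{1+|y|^2}.
$$
Denote by $\ell(y)$ the ray of $O$ with direction $u(y)$ if $O$ is finite, and the line $\ell+y$ if $O$ is at infinity.

Take a number $\lambda>1$ and two points $P$, $P'$ on $\ell$, with $P$ preceding $P'$. Put
$$
F=P-fa,\qquad F'=P'+f'a,
$$
where $f=|OP|/\lambda$ and $f'=|OP'|/\lambda$ if $O$ is finite, and $f=f'=1/(2\lambda)$ otherwise. Let $\cE$ be the ellipsoid of revolution through $P$ with foci $O$ and $F$. Let $\cH$ be the sheet through $P'$ of the hyperboloid of revolution with foci $O$ and $F'$. If $O$ is at infinity, $\cE$ and $\cH$ are the paraboloids of revolution with vertices $P$, $P'$ and foci $F$, $F'$.

We need the following classical property of conics (compare \cite{PTT}). It is verified in the Appendix.

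\begin{lem}\label{l2}
Put $q(y)=-u(\lambda y)$. For small $y$, a particle moving along $\ell(y)$ is reflected by $\cE$ towards $F$ with velocity $q(y)$. A particle leaving $F'$ with velocity $q(-y)$ is reflected by $\cH$ and then moves along $\ell(y)$.
\end{lem}

For a small $r<1/\lambda$ consider the \emph{tube} $T=\bigcup_{|y|\le r}\ell(y)$. Its two \emph{large mirrors} are $T\cap\cE$ and $T\cap\cH$. Let $T^-$ be the part of $T$ from $O$ up to $\cE$, and $T^+$ the part from $\cH$ onwards. These sets are convex and contain $F$ and $F'$, respectively. So the particle stays in $T^-$ until it reaches $F$, and stays in $T^+$ after it leaves $F'$. We call the two edges in $T^-$ and the two edges in $T^+$ the \emph{wide edges}. Their centers are $O,F,F',O$.

It remains to carry the particle from $F$ to $F'$ and to change its velocity from $q(y)$ to $q(-y)=Jq(y)$. Here $J$ is the orthogonal map that fixes $a$ and equals $-\mathrm{id}$ on $a^\perp$. This will be done by arbitrarily small mirrors.

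The velocities $q(y)$, $|y|\le r$, fill a spherical cap $Q$, which is disjoint from $-Q$ because $\lambda r<1$. Choose a unit vector $w\notin Q$ such that the directions of $w$ and $Jw$ are not in $\cO$. For $\ve>0$ put
$$
\Sigma=\Big\{F+\frac{\ve q}{1-q\cdot w}:\ q\in Q\Big\}.
$$
This is a piece of the paraboloid $|X-F|-(X-F)\cdot w=\ve$. A particle approaching $F$ with velocity $q\in Q$ does not meet $\Sigma$ before $F$, since $-q\notin Q$. It passes through $F$, is reflected by $\Sigma$ once, and leaves with velocity $w$ along the line $F+h+\R w$, where
$$
h=\ve\,\frac{q-(q\cdot w)w}{1-q\cdot w}\in w^\perp .
$$
The map $q\mapsto h$ is a stereographic projection, hence a diffeomorphism onto its image.

Let $\Sigma'$ be the image of $\Sigma$ under the isometry $X\mapsto F'-J(X-F)$. Apply this isometry to the motion just described and reverse the time. We see that a particle moving with velocity $Jw$ along the line $F'-Jh+\R Jw$ is reflected by $\Sigma'$ and then passes through $F'$ with velocity $Jq$, as required.

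Thus we need flat mirrors that realize the orthogonal map $R$ defined by
\begin{equation}\label{R}
Rw=Jw,\qquad Rh=-Jh\quad\text{for } h\perp w .
\end{equation}
They are supplied by the next lemma, which is also proved in the Appendix.

\begin{lem}\label{l3}
Let $F\ne F'$ be points of a connected open set $W\subset\R^d$. Let $R$ be an orthogonal map and $w$ a unit vector such that the directions of $w$ and $Rw$ are not in $\cO$. There is a simple broken line in $W$ from $F$ to $F'$, with first edge directed along $w$ and last edge along $Rw$, that has the following properties. At each of its intermediate vertices take the hyperplane that reflects the incoming edge into the outgoing one. Then

(a) the composition of the linear parts of these reflections is $R$;

(b) these hyperplanes contain no finite point of $\cO$, and no edge has its direction in $\cO$.
\end{lem}

Apply the lemma to the map \eqref{R}. In each of the hyperplanes put a disc of radius $c\ve$ centered at the vertex, where $c$ is a large constant independent of $\ve$. The discs, $\Sigma$ and $\Sigma'$ are the \emph{small mirrors} of the tube.

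The composition of the reflections in the discs takes the line $F+\R w$ to $F'+\R Jw$. By (a), it therefore takes $F+h+\R w$ to $F'-Jh+\R Jw$. Between $\Sigma$ and $\Sigma'$ the particle stays within distance $O(\ve)$ of the broken line. Since the broken line is simple, for small $\ve$ this part of the motion lies in $W$ and meets the small mirrors only at the intended points.

Consequently, each ray $\ell(y)$, $|y|<r$, whose wide edges are not obstructed returns to itself. The centers of its intermediate edges are $F$, $F'$ and the directions of the edges of the broken line.

\subsection{Construction of a body invisible from countably many points}

The following proposition is the step of our induction.

\begin{prop}\label{p1}
Let $M\subset Z\subset V\subset\R^d$, where $M$ and $Z$ are compact, $\R^d\setminus Z$ is connected, and $V$ is bounded, open and connected. Suppose that finitely many beams in $M$ are given. Let $O\in\cO\setminus Z$ and $\delta>0$. One can add to $M$ finitely many disjoint mirrors of diameter less than $\delta$, lying in $V\setminus Z$ and containing no point of $\cO$, so that

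(a) after a loss of total measure less than $\delta$, the given beams remain beams, with the same trajectories;

(b) these remaining beams, together with finitely many new beams of $O$ disjoint from the given ones, contain all rays of $O$ that meet $V$, except for a set of measure less than $\delta$.
\end{prop}

\begin{proof}
There will be finitely many losses, and we show that each can be made as small as we like.

\emph{Large mirrors.} Let $\cC$ be the set of centers of the given beams that differ from $O$. By property 3 of Definition~\ref{beam}, the only edges with center $O$ are the first and last edges of the beams of $O$. Take the set $N$ of Lemma~\ref{l1}, with $\eta$ so small that mirrors placed in $N$ cause a small loss on all the other edges.

Let $Y$ be the open set of rays of $O$ that meet $V$ and do not belong to the given beams. Consider a ray $\ell\in Y$ whose line contains no point of $\cC$; this excludes only finitely many rays. Choose two successive disjoint open intervals of $\ell$ lying in $V\setminus Z$, such that $\ell$ does not meet $Z$ before the first one or after the second one. If $\ell$ meets $Z$, they can be taken just before the first and just after the last point of $\ell\cap Z$. Otherwise they can be taken anywhere in $\ell\cap V$.

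Fix $\lambda$ so large that $f$ and $f'$ are less than half the length of either interval, wherever $P$ and $P'$ lie in them. By Lemma~\ref{l1} we can take $P\in N$ in the second half of the first interval and $P'\in N$ in the first half of the second one. Then $F$ and $F'$ lie in the same intervals.

The points $P$ and $P'$ can still be varied in small intervals. The resulting surfaces $\cE$ are homothetic with center $O$, or are translates along $\ell$ if $O$ is at infinity, and each ray of $O$ meets each of them at most once. So they are pairwise disjoint, and the same holds for the surfaces $\cH$. Avoiding countably many positions, we may assume that $\cE$, $\cH$, $F$ and $F'$ miss $\cO$.

For all sufficiently small $r$, the corresponding tube has these properties:
\begin{itemize}
\item its rays belong to $Y$;
\item its large mirrors lie in $N\cap(V\setminus Z)$ and have diameter less than $\delta$;
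\item $T^-$ and $T^+$ are disjoint from $Z$ and from each other.
\end{itemize}
The rays of a tube form a closed ball with center $\ell$ in the space of rays. By the Vitali covering theorem, finitely many disjoint balls of this kind cover $Y$ up to a set of small measure. Add the large mirrors of the corresponding tubes.

Different tubes have no common points except $O$, so the large mirrors of one tube do not obstruct the wide edges of another. They do not obstruct the first and last edges of the given beams of $O$ either, since those lie on rays outside $Y$. On all other edges of the given beams the loss is small by the choice of $N$.

\emph{Small mirrors.} We complete the tubes one at a time. At each moment we keep a finite list of centers. It consists of $\cC$, the viewpoint $O$, the points $F,F'$ of all the tubes, and the centers of the bypasses already completed. The points $F,F'$ of the current tube enter this list only as the centers of its own wide edges.

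Let $W$ be obtained from $V$ by removing $Z$, all the mirrors added so far, and all the listed centers except the current $F$ and $F'$. This set contains $F$ and $F'$, and it is connected by the topological fact above. Build the small mirrors in $W$ as in Section~\ref{bypass}. The surfaces $\Sigma$ corresponding to different $\ve$ are disjoint, and so are the surfaces $\Sigma'$. Hence the small mirrors miss $\cO$ for all but countably many $\ve$.

As $\ve\to0$, the small mirrors shrink to $F$, $F'$ and the vertices of the broken line. Their shadows from the listed centers therefore tend to zero, with two exceptions: the shadow of $\Sigma$ from $F$ and that of $\Sigma'$ from $F'$. The only edges with these centers belong to the current tube, and we have seen that they meet $\Sigma$ and $\Sigma'$ only at the intended points. So for small $\ve$ the loss is small for the given beams, for the bypasses already completed, and for the wide edges of all the tubes.

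When all the tubes are completed, a compact set of almost full measure of the unobstructed rays in each of them is a new beam. Property 3 holds by the choice of $F$, $F'$ and by Lemma~\ref{l3}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We may assume that $\cO$ is nonempty. Arrange it in a sequence $O_1,O_2,\dots$ in which each viewpoint occurs infinitely often. Start with $M_0=K$ and no beams. Obtain $M_n$ by applying Proposition~\ref{p1} with
$$
M=Z=M_{n-1},\qquad V=U,\qquad O=O_n,\qquad \delta=2^{-n}.
$$
The complement of $M_n$ is again connected, and $M_n$ misses $\cO$, so the process continues. Put $B=\bigcup_n M_n$.

Fix $O\in\cO$, and let $G_m$ be the union of its beams after step $m$. Take $n$ with $O_n=O$. The rays of $O$ that meet $U$ and do not belong to $\bigcap_{m\ge n}G_m$ have measure at most
$$
2^{-n}+\sum_{m>n}2^{-m}=2^{1-n}.
$$
A ray in this intersection has one and the same trajectory in all $M_m$, $m\ge n$, because new beams are disjoint from the preceding ones. This trajectory has finitely many vertices and meets none of the later mirrors. It is thus the trajectory of the ray in $B$, and the ray is invisible. Rays that miss $U$ are invisible as well. Since $n$ can be taken arbitrarily large, $B$ is invisible from $O$.

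Let us check that the added mirrors are the connected components of $B$ outside $K$. Collapse $K$ and each mirror to a point. Since the diameters of the mirrors tend to zero, the resulting quotient of $\overline U$ is metrizable \cite[Section 2]{D}. The image of $B$ is countable, hence totally disconnected, which proves the claim.

For the first assertion of the theorem, take for $K$ a flat disc in a hyperplane that contains no finite point of $\cO$.
\end{proof}

\subsection{Construction of a body with a prescribed set of invisibility}

\begin{proof}[Proof of Theorem \ref{t2}]
Enlarging $K$, assume that it is a convex polytope with nonempty interior. Let $O_n$ be as above and put $\cC_n=\{O_1,\dots,O_n\}$. (If $\cO$ is empty, put $\cC_n=\emptyset$ and add only the cubes described below.)

Choose open convex sets $V_0',V_1,V_1',V_2,\dots$ with union $U$, each containing the closure of the preceding one, and with $K\subset V_0'$. We require that the rays of $O_n$ that meet $U$ but miss $V_n$ have measure less than $2^{-n}$. Step $n$ consists of three operations.

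\emph{Bypasses.} Apply Proposition~\ref{p1} with $Z=\overline{V'_{n-1}}$, $V=V_n$, $O=O_n$ and $\delta=2^{-n}$.

\emph{Thickening.} Each new mirror is used by one beam, from one side and non-tangentially. All other edges stay at a positive distance from it, since the beams are compact. So it can be thickened slightly on its unused side without affecting any beam. Each mirror is a graph over a round ball orthogonal to its axis, and we thicken it by a short translation along this axis. The result is a domain bounded by two copies of the mirror and a piece of a round cylinder (two segments if $d=2$).

\emph{Cubes.} Let $\rho$ be the standard metric on $\R P^d$. Fix a decreasing sequence $\ve_n\to0$ such that distinct points of $\cC_{n+1}$ are at distance more than $2\ve_n$. Choose $\sigma_n>0$ with the following property: whenever $\rho(O,\cC_n)\ge\ve_n$, the lines through $O$ that pass within $\sigma_n$ of $\cC_n$ have measure less than $2^{-n}$. Here the lines through $O$ carry the angular measure given by $\rho$, so that $\sigma_n$ can be chosen independently of $O$. This measure has the same null sets as the one used before.

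Let $\Lambda_n$ be the compact set of oriented lines that meet $K$ and stay at distance at least $\sigma_n$ from $\cC_n$. Take the set $N$ of Lemma~\ref{l1} for $\cC_n$. Before reaching $K$, each line of $\Lambda_n$ passes through the interior of a small closed cube contained in $N\cap(V_n'\setminus\overline{V_n})$. By compactness, finitely many cubes suffice for all of $\Lambda_n$. Add them, in general position, to the body.

All vertices of the existing beams lie in the convex set $V_n$. Hence only first and last edges can meet the cubes, and the centers of these edges are in $\cC_n$. For small $\eta$ the loss is therefore less than $2^{-n}$.

Let $B$ be the union of $K$ and all the added domains. It has finitely many components in each $V_n$. As in the proof of Theorem~\ref{t1}, it is invisible from every viewpoint of $\cO$.

Now let $O\notin\cO$ be a viewpoint outside $U$. We claim that $\rho(O,\cC_n)\ge\ve_n$ for infinitely many $n$. Otherwise, for all large $n$ there is $C_n\in\cC_n$ with $\rho(O,C_n)<\ve_n$. Then $\rho(C_n,C_{n+1})<2\ve_n$, so $C_{n+1}=C_n$, and hence $O=C_n\in\cO$, a contradiction.

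By the Borel--Cantelli lemma, almost every ray of $O$ that meets $K$ lies on a line of $\Lambda_n$ for infinitely many $n$. Such a ray meets $B$ arbitrarily close to the point where it enters $U$. It has no first point of $B$, and hence no trajectory. Thus $B$ is not invisible from $O$.
\end{proof}

\begin{zam}
For $d\ge3$ one can obtain a connected body with the same set of invisibility outside $U$, at the price of infinitely many faces. At the end of each step, join every new component to $K$ by a thin rod around a segment that misses all the centers. The shadows of a segment have measure zero, so the loss is as small as we like.
\end{zam}

\section{Upper bound on the set of invisibility}

Theorem~\ref{t3} follows from a statement about a fixed sequence of reflections.

\begin{prop}\label{p2}
Fix a finite nonempty sequence of non-circular algebraic mirrors. The lines that return to themselves, with the same direction, after successive non-tangential reflections from these mirrors lie in a proper algebraic subset of the space of lines.
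\end{prop}

\begin{proof}
Let $p_1,\dots,p_k$ be the polynomials of the mirrors and $p_i^*$ their leading forms. Each $p_i$ has a regular real zero and is therefore irreducible over $\C$.

Consider all chains of real points $X_i\in\{p_i=0,\ \nabla p_i\neq0\}$ and unit velocities $u_0,\dots,u_k$ such that $u_{i-1}$ is reflected non-tangentially into $u_i$ at $X_i$, and
$$
X_{i+1}-X_i=l_iu_i,\quad l_i>0,\qquad u_k=u_0,\qquad X_k-X_1=su_0
$$
for some real $s$. Their initial lines form a semialgebraic set. If it has empty interior, it lies in a proper algebraic subset and we are done. Otherwise, on some connected open set of lines, such a chain is given by analytic algebraic functions of the line. (For these standard facts see \cite{BCR}.) We derive a contradiction.

Consider the time delay $L=l_1+\dots+l_{k-1}-s$. Since $u_1\ne u_0$, we have $k\ge2$, and $L>0$ by the triangle inequality. The reflection law gives $(u_i-u_{i-1})\cdot dX_i=0$, whence
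$$
d(l_1+\dots+l_{k-1})=u_k\cdot dX_k-u_0\cdot dX_1=u_0\cdot d(su_0)=ds .
$$
Thus $L$ is a positive constant.

Write the initial line as $X_0+\R\xi_0$, where $(X_0,\xi_0)$ ranges over an open ball in $\R^{2d}$ and $u_0=\xi_0/|\xi_0|$. Put $E=\xi_0\cdot\xi_0$ and $\xi_i=\sqrt E\,u_i$. Define $t_i$ and $\tau$ by $X_{i+1}=X_i+t_i\xi_i$ and $X_k-X_1=\tau\xi_0$. Then
\begin{equation}\label{delay}
L^2=E\,(t_1+\dots+t_{k-1}-\tau)^2 .
\end{equation}

All these functions lie in a finite extension of the field $\C(X_0,\xi_0)$. Take the valuation of $\C(X_0,\xi_0)$ given by the order of vanishing along an irreducible factor of $E$, and extend it to the larger field. Call the elements of the valuation ring \emph{finite}, and denote their residues by a bar. Transcendence degrees are taken over $\C$. We prove by induction that
\begin{quote}
$(*)$\quad $X_i$ and $\xi_i$ are finite, and $\C(\bar\xi_i,\bar X_i\wedge\bar\xi_i)$ has transcendence degree $2d-2$.
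\end{quote}
In other words, the $i$th edge reduces to a generic isotropic line. This holds for $i=0$, because $\bar X_0$ is a generic point of $\C^d$ and $\bar\xi_0$ is an independent generic point of a component of the cone $\Gamma=\{\xi\cdot\xi=0\}$.

Assume $(*)$ for some $i<k$, and write $p=p_{i+1}$. We have $\bar\xi_i\in\Gamma$, and $\bar X_i\wedge\bar\xi_i$ adds at most $d-1$ to the transcendence degree. So $\bar\xi_i$ is a generic point of a component of $\Gamma$. The form $p^*$ vanishes identically on no such component. Indeed, for $d\ge3$ the polynomial $E$ is irreducible, and for $d=2$ a real form divisible by one factor of $E$ is divisible by both. Therefore the equation $p(X_i+t\xi_i)=0$ has finite coefficients, and its leading coefficient $p^*(\xi_i)$ has nonzero residue. Hence $t_i$ and $X_{i+1}$ are finite.

Since $\bar X_{i+1}\wedge\bar\xi_i=\bar X_i\wedge\bar\xi_i$, the pair $(\bar X_{i+1},\bar\xi_i)$ has transcendence degree at least $2d-2$. It lies on the variety $\{p=0\}\times\Gamma$ of dimension $2d-2$, so $\bar X_{i+1}$ is a generic point of $\{p=0\}$. The polynomial $\nabla p\cdot\nabla p$ is positive at the regular real points of this irreducible hypersurface, and so does not vanish at $\bar X_{i+1}$. Consequently
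$$
\xi_{i+1}=\xi_i-2\,\frac{\xi_i\cdot n}{n\cdot n}\,n,\qquad n=\nabla p(X_{i+1}),
$$
is finite. Reflection is an involution, so $(\bar X_{i+1},\bar\xi_{i+1})$ also has transcendence degree $2d-2$.

In particular $\bar\xi_{i+1}$ is again generic on a component of $\Gamma$, and $p^*(\bar\xi_{i+1})\neq0$. So the line $\bar X_{i+1}+t\bar\xi_{i+1}$ meets $\{p=0\}$ in finitely many points, and $\bar X_{i+1}$ is algebraic over $\C(\bar\xi_{i+1},\bar X_{i+1}\wedge\bar\xi_{i+1})$. This proves $(*)$ for $i+1$.

Thus all $t_i$ are finite. So is $\tau$, because $X_k-X_1$ is finite and $\bar\xi_0\ne0$. Passing to residues in \eqref{delay} gives $L^2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $B$ be invisible from $O$. Suppose first that $O$ lies on all tangent hyperplanes of all the mirrors. Such viewpoints lie in one hyperplane, so they form null sets of points and of directions. If $d=2$ and $B$ is not contained in a line, there is at most one of them.

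For any other $O$, an open set of its rays meets a mirror transversally. So a set of rays of positive measure is invisible and has at least one reflection. There are only countably many finite sequences of mirrors, and hence one of them serves a set of rays of positive measure. Let $A$ be the algebraic set that Proposition~\ref{p2} assigns to this sequence. It contains a set of lines through $O$ of positive measure, and therefore all lines through $O$.

For a given $A$, the viewpoints with this property form an algebraic subset of $\R P^d$. It contains neither all finite points nor all directions, since otherwise $A$ would contain all lines. So it is null among points and among directions. If $d=2$, then $A$ lies in an algebraic curve of the dual plane, and such a curve contains only finitely many pencils of lines. Taking the union over all sequences of mirrors proves the theorem.
\end{proof}

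\begin{zam}
The accumulation of mirrors in our construction cannot be avoided in this class. Let a plane body with non-circular algebraic mirrors be invisible in distinct directions $v_j\to v$. Take a trajectory with initial direction $v$ and at least one reflection. Then every neighborhood of this trajectory meets infinitely many mirrors. Otherwise the nearby rays with directions $v_j$ would follow the same sequence of mirrors, and this one sequence would serve infinitely many viewpoints.
\end{zam}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{l2}]
For a vector $z$ that is not opposite to $a$, let $z_\perp$ be its projection to $a^\perp$. The definition of $u$ gives
\begin{equation}\label{stereo}
\frac z{|z|}=u\Big(\frac{z_\perp}{|z|+z\cdot a}\Big).
\end{equation}
By the focal properties of conics, it suffices to show the following. If $X$ is the point of $\ell(y)$ on $\cE$, then $X-F$ has direction $u(\lambda y)$. If $X$ is the point of $\ell(y)$ on $\cH$, then $F'-X$ has direction $u(-\lambda y)$.

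Let $O$ be at infinity. The equations of $\cE$ and $\cH$ are
$$
|X-F|+(X-F)\cdot a=2f,\qquad |F'-X|+(F'-X)\cdot a=2f' .
$$
Since $(X-F)_\perp=y$, $(F'-X)_\perp=-y$ and $2f=2f'=1/\lambda$, both claims follow from \eqref{stereo}.

Let $O$ be finite. For either quadric, denote by $b$ its semiaxis along $a$, by $e$ its eccentricity, and by $x$ the coordinate of $X$ along $a$ measured from its center. In both cases
$$
|X-O|+(X-O)\cdot a=(b+ex)+(x+be)=(1+e)(b+x).
$$
On the ellipsoid,
$$
|X-F|+(X-F)\cdot a=(b-ex)+(x-be)=(1-e)(b+x),
$$
and $(1+e)/(1-e)=|OP|/f=\lambda$. On the hyperboloid,
$$
|F'-X|+(F'-X)\cdot a=(ex-b)+(be-x)=(e-1)(b+x),
$$
and $(e+1)/(e-1)=|OP'|/f'=\lambda$. The vectors $X-O$, $X-F$ and $X-F'$ have the same projection to $a^\perp$, so the claims again follow from \eqref{stereo}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
Take two short disjoint segments in $W$, one leaving $F$ along $w$ and one arriving at $F'$ along $Rw$. Their complement in $W$ is connected. So they can be completed to a simple broken line $FA_1\dots A_mF'$ in $W$, and we may assume that $m\ge4$ and that the line really turns at each $A_i$. Let $w_0=w,w_1,\dots,w_m=Rw$ be the directions of its edges.

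Vary $A_1$ and $A_m$ slightly along the first and last edges, and vary $A_2,\dots,A_{m-1}$ freely in small balls. Condition (b) requires that
$$
(O-A_i)\cdot(w_i-w_{i-1})\ne0,\qquad 1\le i\le m,
$$
for every finite $O\in\cO$, and that $w_1,\dots,w_{m-1}$ avoid countably many directions. Each of these countably many requirements fails only on the zero set of an analytic function.

None of these functions vanishes identically. Indeed, each of $w_1,\dots,w_{m-1}$ belongs to an edge with a freely moving endpoint. Also, each $A_i$ has a freely moving neighbor. Moving this neighbor makes one of $w_{i-1},w_i$ run over an open subset of the sphere and leaves the other fixed, which changes the scalar product above when $A_i\ne O$. Hence almost every choice of the vertices satisfies (b).

Let $R_0$ be the composition of the linear reflections along the resulting line. Then $R_0^{-1}R$ fixes $w$, so it is a product of reflections whose normals are orthogonal to $w$. We realize these reflections, in the required order, by disjoint small modifications of the first edge.

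Given such a normal $\nu$, replace a short subsegment $D_1D_3$ of the first edge by two sides $D_1D_2$, $D_2D_3$ of a small triangle parallel to the plane spanned by $w$ and $\nu$. The composition of the three new reflections is the identity on the orthogonal complement of this plane. In the plane it reverses orientation and fixes $w$. So it is the reflection with normal $\nu$.

Choose the triangle so that $|D_1D_2|\ne|D_2D_3|$ and the directions of these two sides are not in $\cO$. Then none of the three new hyperplanes is parallel to $w$. As the triangle slides along the edge, these hyperplanes therefore miss the finite points of $\cO$ in all but countably many positions. The modified broken line is simple, lies in $W$, and satisfies (a) and (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A. Aleksenko and A. Plakhov. Bodies of zero resistance and bodies invisible in one direction. \emph{Nonlinearity} 22 (2009), 1247--1258.

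\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{BK} K. Burdzy and T. Kulczycki. Invisibility via reflecting coating. arXiv:1205.3735.

\bibitem{D} R. J. Daverman. \emph{Decompositions of Manifolds}. Academic Press, 1986.

\bibitem{F} K. J. Falconer. Sets with prescribed projections and Nikodym sets. \emph{Proc. London Math. Soc.} 53 (1986), 48--64.

\bibitem{G} A. Glutsyuk. On odd-periodic orbits in complex planar billiards. arXiv:1309.1849.

\bibitem{Ko} T. W. K\"orner. Besicovitch via Baire. \emph{Studia Math.} 158 (2003), 65--78.

\bibitem{PSS} J. B. Pendry, D. Schurig and D. R. Smith. Controlling electromagnetic fields. \emph{Science} 312 (2006), 1780--1782.

\bibitem{book} A. Plakhov. \emph{Exterior Billiards}. Springer, 2012.

\bibitem{P15} A. Plakhov. Plane sets invisible in finitely many directions. arXiv:1510.06079.

\bibitem{PR11} A. Plakhov and V. Roshchina. Invisibility in billiards. \emph{Nonlinearity} 24 (2011), 847--854.

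\bibitem{PR13} A. Plakhov and V. Roshchina. Fractal bodies invisible in 2 and 3 directions. arXiv:1107.5667.

\bibitem{PR1} A. Plakhov and V. Roshchina. Bodies invisible from one point. arXiv:1112.6167.

\bibitem{PRinf} A. Plakhov and V. Roshchina. Invisibility in billiards is impossible in an infinite number of directions. arXiv:1206.6965.

\bibitem{PR2} A. Plakhov and V. Roshchina. Bodies with mirror surface invisible from two points. arXiv:1304.4005.

\bibitem{PTT} A. Plakhov, S. Tabachnikov and D. Treschev. Billiard transformations of parallel flows: a periscope theorem. arXiv:1602.07961.

\end{thebibliography}

\end{document}
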